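\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\MW}{M_{\mathrm W}}
\newcommand{\GW}{\Gamma_{\mathrm W}}
\newcommand{\tw}{t_{\mathrm w}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\rd}{\mathrm d}
\newcommand{\dres}{\delta_{\mathrm{res}}}

\begin{document}

\begin{center}
{\Large\bf Supersymmetric corrections to W-boson hadroproduction:\\[.4em]
analytic bounds in the resonance region}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Precision measurements on the W resonance rely on the assumption that loops of new particles leave the line shape intact. For the MSSM this has been tested at benchmark points. We derive closed-form upper bounds on the complete one-loop supersymmetric electroweak and QCD corrections below the sparticle thresholds. The bounds involve only lower limits on masses, and hold for any chargino and neutralino mixing, CP phases of the gaugino and higgsino masses, $\tan\beta$, gluino mass, and third-generation sfermion mixing. They are asymptotically attained for heavy spectra in which the sfermions of the first two generations decouple. For pair thresholds above $200\GeV$, sleptons above $100\GeV$, and light-flavour squarks above $1$\,TeV, the correction on resonance is below $1.4\%$ and differs from its low-energy value by less than $0.47\%$. It changes by less than $0.034\%$ within one width of the peak, and it shifts the W mass in a wide class of line-shape fits by at most $2.3\MeV$.

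\section{Introduction}

The most accurate values of the W-boson mass come from the process
\begin{equation}
\mathrm{pp}/\mathrm p\bar{\mathrm p}\to\mathrm W\to l\nu_l\,\mathrm X ,
\end{equation}
with quoted errors of about $10\MeV$ \cite{mw}. In the Standard Model (SM), the QCD corrections are known to third order \cite{n3lo}, the mixed QCD--electroweak two-loop amplitude has been computed \cite{mixed}, and the two-loop electroweak high-energy logarithms continue to be refined \cite{sudakov}. To use the measured mass as a test of another model, one also has to know that this model does not distort the distributions from which the mass is extracted.

For the minimal supersymmetric Standard Model (MSSM), Brensing, Dittmaier, Kr\"amer and M\"uck \cite{BDKM} calculated the full one-loop corrections. They evaluated them at the ten SPS points \cite{sps} and concluded that they are generically negligible near the resonance. The neutral-current process was treated in Ref.~\cite{DH}. Supersymmetric self-energy effects have been studied for precision observables \cite{oblique,MSS} and for the transverse-mass tail \cite{MST}. The vertex and box corrections at zero momentum have been explored in parameter scans \cite{KRM,RST,BER}, and for heavy spectra the one-loop matching onto dimension-six operators is known \cite{matching}. The bias of the mass fit has been estimated for such operators \cite{BT} and for the real production of light new particles \cite{Agashe}. We are not aware of a result that limits the full virtual correction on the whole parameter space. Benchmarks and scans cannot exclude exceptional points, and the operator expansion is unreliable for sparticle masses close to $\MW$.

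In this paper we turn the numerical observation of Ref.~\cite{BDKM} into the inequalities \eqref{eq:main1}--\eqref{eq:main3}. They cover all self-energy, vertex, and box diagrams, including those of muon decay, and involve no expansion in masses or mixing angles. The one-loop amplitudes themselves are not new. Neither is the use of spectral positivity for self-energies \cite{positivity}, nor the cancellation of vertex against wave-function corrections for unbroken symmetry \cite{AG,KRM,RST}. The new step is to eliminate all mixing matrices and individual masses by means of sum rules and inequalities for the loop integrals.

In Section~\ref{se:bounds} we bound each class of diagrams and combine the results. Section~\ref{se:impact} contains the consequences for line-shape fits, numerical values, and a comparison with the literature. Our conclusions are given in Section~\ref{se:concl}, and two integral inequalities are proved in the Appendix.

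\section{Bounds on the one-loop corrections in the MSSM}
\label{se:bounds}

\subsection{Conventions and assumptions}

We study $u\bar d\to\nu_l l^+$ with $l=\mathrm e,\mu$ and
$\hat s=(p_u+p_d)^2$, $\hat t=(p_d-k_l)^2$, $\hat u=(p_u-k_l)^2$.
The framework is that of Ref.~\cite{BDKM}. R parity is conserved, and the fermions of the first two generations are massless. Their scalar partners have no flavour or left--right mixing, and the CKM matrix enters as a global factor. The input parameters are $G_\mu$, $\MW$, $M_{\mathrm Z}$, and $\GW$. We allow $M_1$, $M_2$, and $\mu$ to be complex. The Higgs sector is CP conserving, with free masses and mixing angle $\alpha$, subject to $M_{\mathrm H}\ge M_{\mathrm h}=125\GeV$ and $M_{\mathrm H^\pm}\ge\MW$. The SM correction with Higgs mass $M_{\mathrm h}$ is subtracted.

The spectrum enters through three numbers $m$, $m_l$, $m_q$ with $m_l,m_q\ge m>\MW/2$:
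\begin{enumerate}
\item For each of the pairs $\tilde\chi^\pm_1\tilde\chi^0_1$, $\tilde t_1\tilde b_1$, $\tilde\tau_1\tilde\nu_\tau$, $\mathrm H^\pm\mathrm H$, $\mathrm H^\pm\mathrm A$, the sum of the two masses is at least $2m$.
\item The left-handed sleptons and sneutrinos of the first two generations have masses of at least $m_l$, and the corresponding squarks of at least $m_q$.
\end{enumerate}
In particular, the gluino and the lightest neutralino may be massless. We consider $0\le\hat s<4m^2$ and $\hat t,\hat u\le0$, and we abbreviate
\begin{gather}
a=\frac{g^2}{16\pi^2}=\frac{\sqrt2G_\mu\MW^2}{4\pi^2},\qquad
a_{\mathrm s}=\frac{2\alpha_{\mathrm s}}{3\pi},\qquad
\tw^2=\frac{M_{\mathrm Z}^2}{\MW^2}-1,\nonumber\\
r=\frac{\MW^2}{m^2},\qquad z_f=\frac{m_f^2}{m^2}\quad(f=l,q),\qquad
\omega(\hat s)=\frac1{1-\hat s/(4m^2)},\qquad\omega_{\mathrm W}=\omega(\MW^2).
\end{gather}

The one-loop amplitude is a multiple of the Born amplitude, which contains the Breit--Wigner factor. In the $G_\mu$ scheme the correction to muon decay is subtracted, so that the coupling counterterms drop out. The relative supersymmetric correction to $\rd\hat\sigma/\rd\hat t$ is therefore
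\begin{equation}
\delta=2\,\mathrm{Re}\Big\{\delta_{\mathrm W}(\hat s)+\Lambda_q(\hat s)+\Lambda_l(\hat s)-\Lambda_{\mathrm e}(0)-\Lambda_\mu(0)
+(\hat s-\MW^2)\,\mathcal B(\hat s,\hat t)+\MW^2\mathcal B_\mu\Big\}.
\label{eq:delta}
\end{equation}
Here $\Lambda_f$ is the vertex correction for the doublet $f$, including the external legs. The functions $\mathcal B$ and $\mathcal B_\mu$ describe the boxes of the scattering process and of muon decay. The transverse W self-energy $\Sigma$ enters through
\begin{equation}
\delta_{\mathrm W}(\hat s)=-\frac{\Sigma(\hat s)-\Sigma(\MW^2)}{\hat s-\MW^2}+\frac{\Sigma(\MW^2)-\Sigma(0)}{\MW^2}.
\label{eq:dW}
\end{equation}

\subsection{Couplings and sum rules}

With $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$, the chargino and neutralino mass matrices are \cite{HK}
\begin{gather}
M_C=\begin{pmatrix}M_2&\sqrt2\MW s_\beta\\ \sqrt2\MW c_\beta&\mu\end{pmatrix},\nonumber\\
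M_N=\begin{pmatrix}M_1&0&-\tw\MW c_\beta&\tw\MW s_\beta\\
0&M_2&\MW c_\beta&-\MW s_\beta\\
-\tw\MW c_\beta&\MW c_\beta&0&-\mu\\
\tw\MW s_\beta&-\MW s_\beta&-\mu&0\end{pmatrix}.
\end{gather}
Unitary matrices bring them to the form $U^*M_CV^\dagger=\mathrm{diag}(m_j)$ and $N^*M_NN^\dagger=\mathrm{diag}(m_i)$ with non-negative entries. The index $i$ always labels neutralinos and $j$ charginos. The chiral $\mathrm W\tilde\chi^0_i\tilde\chi^\pm_j$ couplings, in units of $g$, are
\begin{equation}
O^L=NT_LV^\dagger,\quad O^R=N^*T_RU^{\mathrm T},\qquad
T_L=\big(e_2,\,-e_4/\sqrt2\big),\quad T_R=\big(e_2,\,e_3/\sqrt2\big),
\label{eq:O}
\end{equation}
where $e_1,\dots,e_4$ are the unit column vectors of $\mathbb C^4$. The upper and lower members of a fermion doublet couple to a sfermion and a neutralino with
\begin{equation}
y_{u,i}=\frac{N^*_{i2}+2Y_f\tw N^*_{i1}}{\sqrt2},\qquad
y_{d,i}=\frac{-N^*_{i2}+2Y_f\tw N^*_{i1}}{\sqrt2},
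\end{equation}
in units of $-g$, where $Y_l=-1/2$ and $Y_q=1/6$. Their chargino couplings are $U^*_{j1}$ and $V^*_{j1}$, respectively. Unitarity gives the first set of sum rules,
\begin{equation}
\sum_{ij}|O^{L,R}_{ij}|^2=\frac32,\qquad
\sum_i|y_{u,i}|^2=\sum_i|y_{d,i}|^2=\frac{\eta_f^2}2,\qquad
\sum_j|U_{j1}|^2=\sum_j|V_{j1}|^2=1,
\label{eq:sr1}
\end{equation}
with $\eta_f^2=1+4Y_f^2\tw^2$.

A further sum rule expresses that the weak current is conserved up to Goldstone-boson couplings. From \eqref{eq:O} we have
\begin{align}
m_jO^R_{ij}-m_iO^L_{ij}&=\big[N^*(T_RM_C-M_NT_L)V^\dagger\big]_{ij},\nonumber\\
m_jO^L_{ij}-m_iO^R_{ij}&=\big[N(T_LM_C^\dagger-M_N^*T_R)U^{\mathrm T}\big]_{ij}.
\end{align}
The parameters $M_1$, $M_2$, $\mu$ cancel in the two matrices in parentheses. These equal $\MW s_\beta\,(e_4,\,e')$ and $\MW c_\beta\,(-e_3,\,e')$, with $e'=(e_2+\tw e_1)/\sqrt2$. Consequently,
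\begin{equation}
\sum_{ij}\Big(|m_jO^R_{ij}-m_iO^L_{ij}|^2+|m_jO^L_{ij}-m_iO^R_{ij}|^2\Big)=\frac{3+\tw^2}2\,\MW^2 .
\label{eq:sr2}
\end{equation}

\subsection{Self-energy corrections}

Terms in $\Sigma$ that are constant or linear in $\hat s$ cancel in \eqref{eq:dW}. The dispersion relation for $\Sigma$ thus yields
\begin{equation}
\delta_{\mathrm W}(\hat s)=-\hat s\int\frac{\rd\sigma\,\rho(\sigma)}{(\sigma-\MW^2)(\sigma-\hat s)},\qquad
\rho(\sigma)=\frac{\mathrm{Im}\,\Sigma(\sigma)}{\pi\sigma}.
\label{eq:disp}
\end{equation}
For a pair of masses $m_1,m_2$ we set $\sigma_\pm=(m_1\pm m_2)^2$. We define $\lambda=(1-\sigma_+/\sigma)(1-\sigma_-/\sigma)$ for $\sigma>\sigma_+$, and $\lambda=0$ otherwise. This function decreases with either mass.

The charginos and neutralinos contribute the non-negative density
\begin{multline}
\rho_\chi=\frac{2a}3\sum_{ij}\lambda^{1/2}\bigg\{\big(|O^L_{ij}|^2+|O^R_{ij}|^2\big)
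\bigg[1-\frac{m_i^2+m_j^2}{2\sigma}-\frac{(m_i^2-m_j^2)^2}{2\sigma^2}\bigg]\\
+\frac{6m_im_j}\sigma\,\mathrm{Re}\big(O^L_{ij}O^{R*}_{ij}\big)\bigg\}.
\end{multline}
Since $2\,\mathrm{Re}(O^LO^{R*})\le|O^L|^2+|O^R|^2$, each term of the sum is at most
\begin{equation}
\big(|O^L_{ij}|^2+|O^R_{ij}|^2\big)\Big(1-\frac{\sigma_-}\sigma\Big)^{3/2}
\Big(1-\frac{\sigma_+}\sigma\Big)^{1/2}\Big(1+\frac{\sigma_+}{2\sigma}\Big).
\end{equation}
The function $\sqrt{1-\tau}\,(1+\tau/2)$ decreases on $[0,1]$. With $\tau=4m^2/\sigma$ and \eqref{eq:sr1} we obtain
\begin{equation}
0\le\rho_\chi\le2a\sqrt{1-\tau}\,\Big(1+\frac\tau2\Big),\qquad
\int\frac{\rd\sigma}{\sigma^2}\,\rho_\chi\le\frac{2a}{5m^2}.
\end{equation}

A scalar doublet contributes $\frac a6\lambda^{3/2}$, averaged over pairs of mass eigenstates with non-negative weights of sum one. If its thresholds lie above $4M^2$, it adds at most $a/(60M^2)$ to $\int\rd\sigma\rho/\sigma^2$. Counting colours, there are two doublets with $M=m_l$, six with $M=m_q$, and four third-generation doublets with $M=m$.

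After the SM is subtracted, the Higgs sector gives $\frac a{12}(\lambda^{3/2}_{\mathrm H^\pm\mathrm A}+\lambda^{3/2}_{\mathrm H^\pm\mathrm H})+\rho_{\mathrm h}$. The first part counts as one more doublet with $M=m$. The remainder is
\begin{gather}
\rho_{\mathrm h}=\frac a{12}\cos^2(\beta-\alpha)\Big[\big(\lambda^{3/2}_{\mathrm H^\pm\mathrm h}-\lambda^{3/2}_{\mathrm H^\pm\mathrm H}\big)-(\phi_{\mathrm h}-\phi_{\mathrm H})\Big],\nonumber\\
\phi_X=\lambda_{\mathrm WX}^{1/2}\big(\lambda_{\mathrm WX}+12\MW^2/\sigma\big).
\end{gather}
Both differences in the bracket lie between $0$ and $\phi_{\mathrm h}$. With $s_{\mathrm h}=(\MW+M_{\mathrm h})^2$ and $\lambda_{\mathrm{Wh}}\le1-s_{\mathrm h}/\sigma$ it follows that
\begin{equation}
\int\frac{\rd\sigma}{\sigma^2}\,|\rho_{\mathrm h}|\le\frac{a\cos^2(\beta-\alpha)}{30\,s_{\mathrm h}}\Big(1+\frac{8\MW^2}{s_{\mathrm h}}\Big).
\label{eq:rhoh}
\end{equation}
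This small term vanishes for a SM-like light Higgs boson, and we keep it separate. We write $\delta=\bar\delta+\delta_{\mathrm h}$, where $\delta_{\mathrm h}$ is generated by $\rho_{\mathrm h}$ and a bar indicates that $\rho_{\mathrm h}$ is omitted.

In the difference of \eqref{eq:disp} at two energies $\hat s,\hat s'\in[0,4m^2)$, the kernel is $(\hat s-\hat s')\sigma/[(\sigma-\MW^2)(\sigma-\hat s)(\sigma-\hat s')]$. Using $\sigma\ge4m^2$ we arrive at
\begin{equation}
|\bar\delta_{\mathrm W}(\hat s)-\bar\delta_{\mathrm W}(\hat s')|\le a\,C_W\,\frac{|\hat s-\hat s'|}{m^2}\,\omega_{\mathrm W}\,\omega(\hat s)\,\omega(\hat s'),\qquad
C_W=\frac{29}{60}+\frac1{30z_l}+\frac1{10z_q}.
\label{eq:CW}
\end{equation}

\subsection{Energy dependence of the vertex corrections}

Let $M_u$ and $M_d$ be the sfermion masses of the doublet under consideration. We write $\int_\triangle$ for the integral over $x,y\ge0$, $x+y\le1$, and define
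\begin{equation}
D(m_1,m_2;m_3)=xm_1^2+ym_2^2+(1-x-y)m_3^2-xy\hat s .
\end{equation}
With $\Delta$ denoting the ultraviolet pole, the required loop functions are
\begin{align}
S(m_i)&=\int_\triangle\big[\Delta-\ln D(M_u,M_d;m_i)\big],\nonumber\\
F_{ij}(M)&=\int_\triangle\Big[\Delta-1-\ln D(m_i,m_j;M)+\frac{xy\hat s}{D(m_i,m_j;M)}\Big],\nonumber\\
H_{ij}(M)&=\int_\triangle\frac{m_im_j}{D(m_i,m_j;M)},\nonumber\\
L_i(M)&=\int_0^1\rd x\,x\,\big[\Delta-\ln\big(xM^2+(1-x)m_i^2\big)\big].
\end{align}
The function $S$ arises when the W boson couples to the sfermions, and $L$ arises from the external legs. When the W boson couples to the fermion line, $H$ is the term with two mass insertions and $F$ the term with none. In the latter, the numerator $\slashed k'\gamma^\mu\slashed k$ reduces between the spinors to $[(2-d)q^2/d+xy\hat s]\gamma^\mu$, where $q$ is the shifted loop momentum. The electroweak vertex correction reads
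\begin{align}
\frac{\Lambda_f}a={}&\sum_iy^*_{d,i}y_{u,i}\,S(m_i)
+\sqrt2\sum_{ij}y_{u,i}V_{j1}\big[O^L_{ij}F_{ij}(M_u)+O^R_{ij}H_{ij}(M_u)\big]\nonumber\\
&-\sqrt2\sum_{ij}y^*_{d,i}U^*_{j1}\big[O^R_{ij}F_{ij}(M_d)+O^L_{ij}H_{ij}(M_d)\big]\nonumber\\
&-\frac12\sum_i\big[|y_{u,i}|^2L_i(M_u)+|y_{d,i}|^2L_i(M_d)\big]
-\frac12\sum_j\big[|V_{j1}|^2L_j(M_u)+|U_{j1}|^2L_j(M_d)\big].
\label{eq:Lambda}
\end{align}
For quarks the gluino adds $a_{\mathrm s}[S(m_{\tilde g})-\frac12L_{\tilde g}(M_u)-\frac12L_{\tilde g}(M_d)]$. Dimensional reduction would shift all $\Lambda_f$ by a common constant, which cancels in \eqref{eq:delta}.

Let $D_0$ be the value of $D$ at $\hat s=0$. The Cauchy--Schwarz inequality gives $(m_1+m_2)^2\le(xm_1^2+ym_2^2)(x+y)/(xy)$, so that in all diagrams
\begin{equation}
xy/D_0\le1/(4m^2).
\label{eq:gap}
\end{equation}
The integrands depend on $\hat s$ only through $-\ln(1-\kappa)$, $\kappa/(1-\kappa)$, and $1/(1-\kappa)$, with $\kappa=xy\hat s/D_0$. By \eqref{eq:gap}, each of these changes between $\hat s$ and $\hat s'$ by at most $E\,xy/D_0$, where $E=|\hat s-\hat s'|\,\omega(\hat s)\,\omega(\hat s')$. The changes of $S$, $F$, and $H$ are therefore at most
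\begin{equation}
E\int_\triangle\frac{xy}{D_0},\qquad 2E\int_\triangle\frac{xy}{D_0},\qquad E\,m_im_j\int_\triangle\frac{xy}{D_0^2}.
\end{equation}

For $S$ we have $D_0\ge(x+y)m_f^2$, and the integral is at most $1/(18m_f^2)$. For $F$ and $H$ we substitute $x=\xi v$, $y=\xi(1-v)$. Then
\begin{equation}
D_0=\xi\big[v\,m_i'^2+(1-v)\,m_j'^2\big],\qquad m_{i,j}'^2=m_{i,j}^2+\frac{1-\xi}\xi M^2 .
\end{equation}
The triangle inequality gives $(m_i'+m_j')^2\ge4[m^2+(1-\xi)m_f^2/\xi]$, and clearly $m_im_j\le m_i'm_j'$. Applying \eqref{eq:lemma} to the $v$ integrals, we find
\begin{equation}
\int_\triangle\frac{xy}{D_0}\le\frac{J_3(z_f)}{6m^2},\qquad
m_im_j\int_\triangle\frac{xy}{D_0^2}\le\frac{J_2(z_f)}{6m^2},\qquad
J_n(z)=\int_0^1\frac{\xi^n\,\rd\xi}{\xi+(1-\xi)z}.
\end{equation}

These bounds do not depend on $i$ or $j$. The coupling sums are limited by \eqref{eq:sr1} and the Cauchy--Schwarz inequality,
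\begin{equation}
\sum_i|y_{d,i}y_{u,i}|\le\frac{\eta_f^2}2,\qquad
\sqrt2\sum_{ij}|y_{u,i}V_{j1}O^{L,R}_{ij}|\le\sqrt{\frac32}\,\eta_f ,
\end{equation}
and the second estimate also holds with $y_{d,i}U_{j1}$. Altogether,
\begin{gather}
\sum_{f=q,l}|\Lambda_f(\hat s)-\Lambda_f(\hat s')|\le a\,C_V\,\frac{|\hat s-\hat s'|}{m^2}\,\omega(\hat s)\,\omega(\hat s'),\nonumber\\
C_V=\sum_{f=q,l}\bigg[\frac{\eta_f^2}{36z_f}+\frac{\eta_f}{\sqrt6}\big(2J_3(z_f)+J_2(z_f)\big)\bigg]+\frac{a_{\mathrm s}}{18\,a\,z_q}.
\label{eq:CV}
\end{gather}

\subsection{Vertex corrections at zero momentum}

The individual terms of $\Lambda_f(0)$ diverge and contain unbounded logarithms of mass ratios. We therefore carry out the cancellations before taking absolute values. Throughout this subsection $\hat s=0$.

For two equal fermion masses there is the Ward identity $F_{ii}+H_{ii}=L_i$. Indeed, with $D_0=\xi m_i^2+(1-\xi)M^2$ the difference of the two sides is
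$\int_0^1\rd\xi\,[(1-2\xi)\ln D_0-\xi+\xi m_i^2/D_0]$, which vanishes after an integration by parts. For $(O,O')=(O^L_{ij},O^R_{ij})$ or $(O^R_{ij},O^L_{ij})$ we define remainders by
\begin{equation}
R_{ij}=OF_{ij}+O'H_{ij}-\tfrac12O\,(L_i+L_j),\qquad
R^S_i=S(m_i)-\tfrac12\big[L_i(M_u)+L_i(M_d)\big].
\end{equation}
The couplings satisfy
\begin{align}
\sqrt2\sum_iy_{u,i}O^L_{ij}&=V^*_{j1},&\sqrt2\sum_jO^L_{ij}V_{j1}&=y^*_{u,i}-y^*_{d,i},\nonumber\\
\sqrt2\sum_iy^*_{d,i}O^R_{ij}&=-U_{j1},&\sqrt2\sum_jO^R_{ij}U^*_{j1}&=y_{u,i}-y_{d,i}.
\end{align}
With these relations all explicit $L$ terms in \eqref{eq:Lambda} cancel, leaving
\begin{equation}
\frac{\Lambda_f(0)}a=\sum_iy^*_{d,i}y_{u,i}R^S_i+\sqrt2\sum_{ij}\big[y_{u,i}V_{j1}R_{ij}(M_u)-y^*_{d,i}U^*_{j1}R_{ij}(M_d)\big].
\label{eq:L0}
\end{equation}
The gluino adds $a_{\mathrm s}R^S_{\tilde g}$ to $\Lambda_q(0)$.

The function $S(m_i)$ is the average of $L_i(M)$ over $M^2$ between $M_u^2$ and $M_d^2$, so $R^S_i$ is the error of the trapezoidal rule. We have $|\partial^2L_i/\partial(M^2)^2|\le1/(2M^4)$ and $|M_u^2-M_d^2|=\MW^2|\cos2\beta|$. Hence
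\begin{equation}
|R_i^S|\le\frac{\MW^4}{24\,m_f^4}.
\label{eq:RS}
\end{equation}

For $R_{ij}$ we use the Euclidean propagators $G_i=1/(k^2+m_i^2)$ and $P=1/(k^2+M^2)$. Then $H_{ij}=m_im_j\int\rd k^2\,k^2PG_iG_j$ and, up to a mass-independent constant, $F_{ij}=\frac12\int\rd k^2\,k^4PG_iG_j$. The Ward identity leads to
\begin{equation}
R_{ij}=\int_0^\infty\rd k^2\,k^2P\Big[O'm_im_jG_iG_j-\frac O2\big(m_i^2G_i^2+m_j^2G_j^2\big)-\frac O4k^2(G_i-G_j)^2\Big].
\end{equation}
This can be rewritten in terms of the combinations $A=m_jO'-m_iO$ and $B=m_iO'-m_jO$ that occur in the sum rule \eqref{eq:sr2}. Using $m_i^2G_i=1-k^2G_i$ and $O\,(G_i-G_j)=(m_iA-m_jB)G_iG_j$, we get
\begin{equation}
R_{ij}=\frac12\int_0^\infty\rd k^2\,k^2PG_iG_j\big[m_iA\,(1+w)+m_jB\,(1-w)\big],\qquad w=\frac{k^2}2(G_i-G_j).
\end{equation}
Let $Q^2=m_i^2+m_j^2$, so that $k^2G_iG_j\le1/(k^2+Q^2)$. Then $\vartheta=Q^2k^2G_iG_j$ lies in $[0,1]$, and
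\begin{equation}
m_i^2(1+w)^2+m_j^2(1-w)^2=Q^2-\frac{(m_j^2-m_i^2)^2}{Q^2}\Big(\vartheta-\frac{\vartheta^2}4\Big)\le Q^2 .
\end{equation}
We apply the Cauchy--Schwarz inequality first to the bracket and then to the $k^2$ integral:
\begin{equation}
|R_{ij}|\le\frac Q2\sqrt{|A|^2+|B|^2}\int_0^\infty\frac{\rd k^2}{(k^2+Q^2)(k^2+M^2)}\le\frac{\sqrt{|A|^2+|B|^2}}{2M}.
\end{equation}
Inserting this and \eqref{eq:RS} into \eqref{eq:L0}, and using both \eqref{eq:sr1} and \eqref{eq:sr2}, we obtain for either lepton flavour
\begin{gather}
|\Lambda_q(0)|+|\Lambda_l(0)|\le a\,C_0,\nonumber\\
C_0=\sum_{f=q,l}\bigg[\eta_f\sqrt{\frac{(3+\tw^2)\,r}{2z_f}}+\frac{\eta_f^2r^2}{48z_f^2}\bigg]+\frac{a_{\mathrm s}r^2}{24\,a\,z_q^2}.
\label{eq:C0}
\end{gather}

\subsection{Box corrections}

Each box contains a neutralino and a chargino in the $\hat s$ channel, one of two squarks, and one of two sleptons. We assign the Feynman parameters $x_1,\dots,x_4$ to these lines in this order, and $D_0$ now stands for $\sum_kx_km_k^2$.

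In two of the four boxes the chirality projectors select the momentum parts of the fermion propagators. After a Fierz transformation, their numerator is $q^2/4-x_1x_2\hat s/2$ times the Born spinor structure. In the other two boxes the mass parts are selected, and the corresponding factor is $m_im_j/2$. Up to signs, the resulting integrals are
\begin{align}
B_1&=\frac12\int\rd^3x\,\Big[\frac1D+\frac{x_1x_2\hat s}{D^2}\Big],&D&=D_0-x_1x_2\hat s-x_3x_4\hat t,\nonumber\\
B_2&=\frac12\int\rd^3x\,\frac{m_im_j}{D^2},&D&=D_0-x_1x_2\hat s-x_3x_4\hat u .
\end{align}
In $\mathcal B$, each integral is multiplied by $2a$ and by one neutralino and one chargino coupling from each of the two doublets. The sum rules \eqref{eq:sr1} thus give
\begin{equation}
|\mathcal B|\le a\,\eta_q\eta_l\,(2\max B_1+2\max B_2).
\label{eq:box0}
\end{equation}

Both integrands are positive and can only grow when $\hat t$ and $\hat u$ are replaced by zero. By \eqref{eq:gap}, they are then at most $\omega(\hat s)^2$ times their values at vanishing momenta. At vanishing momenta,
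\begin{equation}
B_1=\frac14\int_0^\infty\rd k^2\,k^4G_iG_jP_qP_l,\qquad
B_2=\frac{m_im_j}2\int_0^\infty\rd k^2\,k^2G_iG_jP_qP_l ,
\end{equation}
where $P_q$ and $P_l$ are the sfermion propagators. We now use $k^2G_iG_j\le1/(k^2+2m^2)$ in $B_1$ and $m_im_jk^2G_iG_j\le1/4$ in $B_2$. Muon decay is treated in the same way. The result is
\begin{gather}
|\mathcal B|\le\frac{a\,C_B}{m^2}\,\omega(\hat s)^2,\qquad|\mathcal B_\mu|\le\frac{a\,C_\mu}{m^2},\qquad
C_B=\eta_q\eta_l\,b(z_q,z_l),\qquad C_\mu=\eta_l^2\,b(z_l,z_l),\nonumber\\
b(z,z')=\int_0^\infty\frac{(3x+2)\,\rd x}{4(x+2)(x+z)(x+z')}.
\label{eq:CB}
\end{gather}

\subsection{Bounds on the complete correction}

At $\hat s=\MW^2$ the box $\mathcal B$ drops out of \eqref{eq:delta}, so $\bar\delta$ takes a value $\dres$ that does not depend on the scattering angle. We denote by $\delta_0$ the value of $\delta$ at $\hat s=\hat t=0$. In $\dres$, the constant $\Lambda_l(0)$ cancels against one of the two muon-decay vertices, so only one leptonic constant remains.

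Inserting \eqref{eq:CW}, \eqref{eq:CV}, \eqref{eq:C0}, and \eqref{eq:CB} into \eqref{eq:delta} gives our main result. \emph{At every parameter point that satisfies assumptions 1 and 2, for all scattering angles and all $0\le\hat s<4m^2$,}
\begin{align}
|\bar\delta(\hat s,\hat t)-\dres|&\le K\,\frac{|\hat s-\MW^2|}{\MW^2},\qquad
K=2ar\,\omega(\hat s)\big[C_W\omega_{\mathrm W}^2+C_V\omega_{\mathrm W}+C_B\,\omega(\hat s)\big],\label{eq:main1}\\
|\dres-\delta_0|&\le2ar\big[C_W\omega_{\mathrm W}^2+C_V\omega_{\mathrm W}+C_B\big],\label{eq:main2}\\
|\dres|&\le2ar\big[C_W\omega_{\mathrm W}^2+C_V\omega_{\mathrm W}+C_\mu\big]+2a\,C_0 .\label{eq:main3}
\end{align}

Equation \eqref{eq:main1} limits the distortion of the line shape, and \eqref{eq:main3} limits its normalization in the convention of Ref.~\cite{BDKM}. The constant $\delta_0$ is the supersymmetric correction to the low-energy semileptonic decay with the same flavours. For $\mathrm u\bar{\mathrm d}\to\nu_{\mathrm e}\mathrm e^+$ it is already contained in the value of $|V_{\mathrm{ud}}|^2$ that is extracted from $\beta$ decay with SM formulae \cite{BER}. When that value is used as input, \eqref{eq:main2} replaces \eqref{eq:main3}.

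A hadronic correction is an average of $\delta$ with the positive lowest-order weight. The bounds therefore carry over to any collider, parton densities, and cuts, for the events in a given range of $\hat s$ below threshold.

\section{Impact on the W resonance}
\label{se:impact}

\subsection{Shift of the fitted W-boson mass}

We consider an idealized measurement of the line shape. With $x=\hat s-\MW^2$ and $\gamma=\MW\GW$, the templates are proportional to $1/(x^2+\gamma^2)$ on a window $|x|\le\gamma\tan\theta$. Their normalization is free, and $\gamma$ is fixed. The data carry the additional factor $1+\bar\delta$.

The mass is found by equating the mean of a function $\psi(x)$ in data and template. We admit any odd $\psi$ for which $h=\psi/x$ is non-negative and does not increase with $|x|$. This class includes the likelihood fit, $\psi_0=2x/(x^2+\gamma^2)$, and the plain average $\psi=x$, which makes no use of the sharpness of the peak. To first order in $\bar\delta$, the shift is $\Delta\MW^2=\langle\psi\bar\delta\rangle/\langle\psi\psi_0\rangle$. The constant $\dres$ drops out because $\langle\psi\rangle=0$, and \eqref{eq:main1} gives
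\begin{equation}
|\Delta\MW|\le\frac K{4\MW^3}\;\frac{\int\rd x\,h\,x^2/(x^2+\gamma^2)}{\int\rd x\,h\,x^2/(x^2+\gamma^2)^2},
\end{equation}
with $K$ taken at the upper end of the window.

The ratio of integrals is a weighted mean of $x^2+\gamma^2$. For the likelihood fit it increases with the window towards $4\gamma^2$. For general $h$, Chebyshev's inequality for oppositely ordered functions shows that it is largest for constant $h$. Thus
\begin{equation}
|\Delta\MW|_{\mathrm{lik}}\le K\,\frac{\GW^2}{\MW},\qquad
|\Delta\MW|_{\mathrm{any}}\le K\,\frac{\GW^2}{2\MW}\,\frac{\tan\theta-\theta}{\theta-\sin\theta\cos\theta}.
\label{eq:dM}
\end{equation}
This is a bias of the measurement. It is distinct from the supersymmetric shift in the value of $\MW$ predicted from muon decay.

\subsection{Numerical results}

\subsubsection{Input parameters and setup}

For ease of comparison we keep the input of Ref.~\cite{BDKM}:
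$G_\mu=1.16637\times10^{-5}\GeV^{-2}$, $\MW=80.403\GeV$, $M_{\mathrm Z}=91.1876\GeV$, $\GW=2.141\GeV$, and $\alpha_{\mathrm s}=0.1189$. This gives
\begin{equation}
a=2.701\times10^{-3},\quad a_{\mathrm s}=2.523\times10^{-2},\quad\tw^2=0.2863,\quad\eta_l=1.134,\quad\eta_q=1.016 .
\end{equation}
The fit window is $54.1\GeV\le\sqrt{\hat s}\le100\GeV$, for which the limits \eqref{eq:dM} are $K\times57\MeV$ and $K\times368\MeV$. All numbers below follow from the elementary expressions
\begin{gather}
J_0(z)=\frac{\ln z}{z-1},\qquad J_n(z)=\frac{zJ_{n-1}(z)-1/n}{z-1},\qquad J_n(1)=\frac1{n+1},\nonumber\\
b(z,1)=\frac{J_0(z/2)}2-\frac{J_0(z)}4,\qquad
b(z,z)=\frac3{4z}-\frac1{z-2}\Big[\frac{\ln(z/2)}{z-2}-\frac1z\Big].
\end{gather}

\subsubsection{Size of the bounds}

Table~\ref{ta:coef} lists the coefficients for five sets of mass limits, and Table~\ref{ta:bounds} lists the resulting bounds. Each row applies to all spectra that are at least as heavy as indicated.

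\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|ccccc}
&$m/\mathrm{GeV}$&$m_l/\mathrm{GeV}$&$m_q/\mathrm{GeV}$&$C_W$&$C_V$&$C_B$&$C_\mu$&$C_0$\\\hline
A&100&100&100&0.617&1.315&0.511&0.570&2.399\\
B&100&100&1000&0.518&0.465&0.033&0.570&1.285\\
C&100&1000&1000&0.485&0.085&0.008&0.009&0.222\\
D&200&200&1000&0.521&0.536&0.088&0.570&0.690\\
E&500&500&1000&0.542&0.786&0.266&0.570&0.339
\end{tabular}
\caption{Mass limits and the corresponding coefficients.}
\label{ta:coef}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|cc}
&$|\dres|/\%$&$|\dres-\delta_0|/\%$&$K/\%$&$|\Delta\MW|_{\mathrm{lik}}/\mathrm{MeV}$&$|\Delta\MW|_{\mathrm{any}}/\mathrm{MeV}$\\\hline
A&2.4&1.1&1.5&0.84&5.4\\
B&1.4&0.47&0.63&0.36&2.3\\
C&0.40&0.28&0.38&0.22&1.4\\
D&0.53&0.11&0.12&0.065&0.42\\
E&0.21&0.023&0.023&0.013&0.084
\end{tabular}
\caption{Upper bounds, rounded upwards, for the mass limits of Table~\ref{ta:coef}.}
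\label{ta:bounds}
\end{table}

In case B, the correction changes by less than $0.034\%$ between the peak and $\sqrt{\hat s}=\MW\pm\GW$. This case includes a massless neutralino if the charginos are heavier than $200\GeV$.

The numbers in Table~\ref{ta:bounds} and in the abstract refer to a SM-like light Higgs boson. Otherwise the term $\delta_{\mathrm h}$ has to be added. It is bounded by the argument leading to \eqref{eq:CW}, with the moment \eqref{eq:rhoh} and with $4m^2$ replaced by $s_{\mathrm h}$. It raises each of the first three columns by less than $0.012\%\times\cos^2(\beta-\alpha)$.

\subsubsection{Saturation of the bounds}

Let the sfermions of the first two generations, the right-handed sfermions, and the bino decouple. Give $M_2$, $\mu$, $M_{\mathrm A}$, and the left-handed third-generation soft masses a common value far above $\MW$. All relevant thresholds then approach $4m^2$, and \eqref{eq:sr2} forces $O^L-O^R\to0$. Equation \eqref{eq:disp} gives $\bar\delta\to-\frac{29}{30}a\hat s/m^2$ in the resonance region, and \eqref{eq:main1}--\eqref{eq:main3} all become equalities in this limit. The constant $29/60$ in $C_W$ is therefore optimal, as is the $1/m^2$ behaviour of \eqref{eq:main1} and \eqref{eq:main2}.

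For light spectra the bounds remain of the right order. A pure wino of mass $m=100\GeV$, with all other states decoupled, has $\rho=\frac43a\sqrt{1-\tau}\,(1+\tau/2)$. This gives $\dres<-\frac8{15}ar=-0.093\%$, one third of the limit on $|\dres-\delta_0|$ in case C. We do not claim that the vertex and box coefficients are optimal. In particular, $C_0$ falls only like $\MW/m_f$, whereas the true correction falls quadratically when all sparticles become heavy.

\subsubsection{Comparison with existing results}

For heavy degenerate squarks of mass $M$, the gluino term reduces to $\dres=a_{\mathrm s}\MW^2J_3(m_{\tilde g}^2/M^2)/(3M^2)$. This is $0.0045\%$ for SPS\,1a and $0.0007\%$ for SPS\,2. For the resonance-dominated cross section with $p_{\mathrm T,l}>25\GeV$, Ref.~\cite{BDKM} finds $0.0046\%$ and $0.0007\%$.

The largest electroweak correction to that cross section among the ten SPS points is $-0.061\%$. The wino example already exceeds it, so the benchmarks do not display the full range of the correction.

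At zero momentum, $\Lambda_f(0)$ in \eqref{eq:L0} vanishes for unbroken electroweak symmetry, as found in Ref.~\cite{RST}. For degenerate winos and sfermions we have $B_1=B_2=1/(12m^2)$. Without the bino, the right-hand side of \eqref{eq:box0} is then $a/(3m^2)$, which reproduces the wino box in Eq.~(19) of that reference. The scans of Ref.~\cite{BER} give values of $\delta_0$ of order $10^{-3}$ or less, well inside our limits.

\section{Conclusions}
\label{se:concl}

We have bounded the complete one-loop supersymmetric correction to $u\bar d\to\nu_ll^+$ in terms of three lower mass limits. The smallness of this correction near the W resonance, previously inferred from benchmark points, thus holds uniformly. No choice of gaugino--higgsino mixing, phases, or mass hierarchy can produce an exception. For thresholds above $200\GeV$, sleptons above $100\GeV$, and light-flavour squarks above $1$\,TeV, virtual sparticles move the mass from a likelihood fit to the line shape by at most $0.36\MeV$. For any fit in the class considered, the shift is at most $2.3\MeV$.

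The result has three limitations. First, it does not apply above the sparticle thresholds, and it weakens as $2m$ approaches $\MW$. For a $100\GeV$ chargino together with a massless neutralino it only gives several percent. Second, the mass shifts refer to line-shape fits. For a transverse-mass or transverse-momentum fit, \eqref{eq:main1} has to be folded with the experimental response, and the few events above threshold have to be treated separately. Third, real sparticle production, which can contaminate the event sample \cite{Agashe}, is a different effect and is not included.

\appendix
\section{Inequalities for two-point integrals}

Let $Z=vm_1^2+(1-v)m_2^2$ with $m_1,m_2>0$. We show that
\begin{equation}
\int_0^1\rd v\,\frac{v(1-v)}Z\le\frac2{3\sigma_+},\qquad
m_1m_2\int_0^1\rd v\,\frac{v(1-v)}{Z^2}\le\frac2{3\sigma_+}.
\label{eq:lemma}
\end{equation}
The set of $v\in[0,1]$ with $v(1-v)/Z>1/\sigma$ is an interval of length $\lambda^{1/2}$. Integrating over $1/\sigma$ gives
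\begin{equation}
\int_0^1\rd v\,\frac{v(1-v)}Z=\int_{\sigma_+}^\infty\frac{\rd\sigma}{\sigma^2}\,\lambda^{1/2},
\label{eq:layer}
\end{equation}
and the first inequality follows from $\lambda\le1-\sigma_+/\sigma$.

Next we apply $-\partial/\partial m_1^2-\partial/\partial m_2^2$ to \eqref{eq:layer}. This operator maps $1/Z$ to $1/Z^2$ and $\lambda$ to $4/\sigma$. There is no boundary term, because $\lambda$ vanishes at threshold. For $\sigma\ge\sigma_+$ we have $4m_1m_2=\sigma_+-\sigma_-\le\sigma_+\sqrt{1-\sigma_-/\sigma}$, and so
\begin{equation}
m_1m_2\int_0^1\rd v\,\frac{v(1-v)}{Z^2}=\int_{\sigma_+}^\infty\frac{2m_1m_2\,\rd\sigma}{\sigma^3\lambda^{1/2}}
\le\frac1{2\sigma_+}\int_0^1\frac{\tau\,\rd\tau}{\sqrt{1-\tau}}=\frac2{3\sigma_+}.
\end{equation}
Both relations in \eqref{eq:lemma} are equalities for $m_1=m_2$.

\end{document}
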